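\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tcN}{\widetilde{\mathcal{N}}}
\newcommand{\AW}{\mathrm{AW}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Askey-Wilson second main theorem]{A second main theorem for the Askey-Wilson operator without growth restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiang and Feng proved a truncated second main theorem for the Askey-Wilson operator $\D$ acting on meromorphic functions of finite logarithmic order. We prove one for every meromorphic function outside the kernel of $\D$. The counting functions are taken at radius $r\log r$, the error term is $O(\log r)$, and there is no exceptional set. Their theorem is a special case. If the lower order is less than $(1-|q|)/40$, or the order is infinite, then for suitable $r$ the radius need not be enlarged, and the Askey-Wilson deficiencies of a transcendental function have sum at most $2$. For arbitrary growth the sum is at most $4$, and the Askey-Wilson Picard theorem remains true.
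\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complex number $q$ with $0<|q|<1$. The divided difference operator $\D$ of Askey and Wilson \cite{AW} plays the same part for their orthogonal polynomials as the derivative does for the Jacobi polynomials. Following the difference Nevanlinna theory of Halburd and Korhonen \cite{HK}, Chiang and Feng \cite{CF} attached a value distribution theory to $\D$. Its counting function $\tN_{\AW}(r,\,f=a)$ discounts an $a$-point $x=\frac12(z+z^{-1})$ when the point corresponding to $qz$ is an $a$-point too. Their main theorem \cite[Theorem 7.1]{CF} concerns functions with $\D f\not\equiv0$ and finite logarithmic order
\[
\sigma_{\log}=\limsup_{r\to\infty}\frac{\log T(r,\,f)}{\log\log r}.
\]
For distinct values $a_1,\dots,a_p$, one of which is $\infty$, it gives
\begin{equation}\label{E:CF}
(p-2)\,T(r,\,f)\le\sum_{j=1}^p\tN_{\AW}(r,\,f=a_j)+O\big((\log r)^{\sigma_{\log}-1+\varepsilon}\big)+O(\log r).
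\end{equation}
The defect relation $\sum_a\Theta_{\AW}(a)\le2$ and a Picard theorem follow for this class.

In this paper we remove the growth restriction. We show that \textit{every} meromorphic function with $\D f\not\equiv0$ satisfies
\begin{equation}\label{E:intro}
(p-2)\,T(r,\,f)\le\sum_{j=1}^p\tN_{\AW}(r\log r,\,f=a_j)+O(\log r)
\end{equation}
for \textit{all} large $r$ (Theorem \ref{T:main}). This inequality contains \eqref{E:CF}. We also obtain a second main theorem with the same radius on both sides, and hence the defect relation with constant $2$, when $f$ has lower order less than $(1-|q|)/40$ or infinite order (Theorem \ref{T:same}). For the remaining functions we prove the defect relation only with constant $4$. The Picard theorem holds for all rates of growth (Theorem \ref{T:Picard}).

To our knowledge, the earlier second main theorems with a small error term, both for $\D$ and for the $q$-difference $f(qz)-f(z)$, all concern order zero. Tan and Korhonen \cite{TK} extended the theory of \cite{CF} to holomorphic curves under the condition $\limsup\log\log T(r)/\log\log r<1$. Their estimates carry an error $O(T(r)/\log\log r)+O(\log r)$ outside an exceptional set. Yu, Heittokangas, Wang and Wen \cite{YHWW} estimated $m(r,\,\D f/f)$ for functions of finite $\varphi$-order, with applications to difference equations. For the $q$-difference, Barnett, Halburd, Korhonen and Morgan \cite{BHKM} treated all functions of order zero, with error $o(T(r,\,f))$ on a set of logarithmic density one; see also Cao, Dai and Wang \cite{CDW}. An inequality of Cao and Korhonen \cite[\S4]{CK} needs no growth condition, but it leaves the logarithmic differences unestimated. The obstacle is that the logarithmic difference lemma is false for functions of arbitrarily small positive order (Example \ref{X:product}; compare \cite{ZK}).

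We therefore do without that lemma. Our starting point is a chordal form of the usual Casoratian argument \cite{HK,CK}, in which we keep a negative term, essentially $T(|q|r,\,f)-T(r,\,f)$. This term cancels the leading part of the error. What is left measures how far $\log(1/[f,a_j])$ is from being constant on circles, where $[\cdot,\cdot]$ is the chordal distance. For \eqref{E:intro} we bound it by the Askey-Wilson counting functions themselves, using the covering theory of Ahlfors \cite{Ahlfors}. For small lower order we control it by the oscillation of the logarithm of the spherical derivative, which does not depend on the values $a_j$. We then average over the radius, in the manner of the work of Kjellberg \cite{Kjellberg} and Barry \cite{Barry} on the $\cos\pi\rho$ theorem.

The definitions are recalled in \S\ref{S:def} and the second main theorems are stated in \S\ref{S:results}. The estimates common to both are in \S\ref{S:basic}, and the proofs are completed in \S\ref{S:proof1} and \S\ref{S:proof2}. The defect relations and the Picard theorem occupy \S\ref{S:defect}. Two examples in \S\ref{S:examples} indicate the limits of the old and the new method.

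\section{The Askey-Wilson operator and its counting functions}\label{S:def}

We use the standard notation of Nevanlinna theory \cite{Hayman}. The order and the lower order of $f$ are denoted by $\sigma$ and $\mu$. For $f$ meromorphic in $\C$, put
\[
x=x(z)=\tfrac12(z+z^{-1}),\qquad F(z)=f(x(z)),\qquad z\in\C^*=\C\setminus\{0\}.
\]
The \textit{Askey-Wilson operator} is given by
\[
(\D f)(x)=\frac{F(q^{1/2}z)-F(q^{-1/2}z)}{(q^{1/2}-q^{-1/2})(z-z^{-1})/2}.
\]
Thus $\D f\not\equiv0$ means that $F(qz)\not\equiv F(z)$. As in \cite{CF}, we recover $z$ from $x$ by the branch with $|z|\ge1$, and write $\hat x=x(q^{1/2}z)$.

The following definitions are those of \cite[\S\S7--8]{CF}. An $a$-point $x$ of multiplicity $k$ has the weight $k-\min\{k,k'\}$, where $k'\ge0$ is the multiplicity of $\hat x$ as a zero of $\D f$, or of $\D(1/f)$ if $a=\infty$. The sum of the weights in $|x|<r$ is $\tilde n_{\AW}(r,\,f=a)$, and $\tN_{\AW}(r,\,f=a)$ is the corresponding integrated counting function. The \textit{AW-deficiency} of $a$ is
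\[
\Theta_{\AW}(a)=1-\limsup_{r\to\infty}\frac{\tN_{\AW}(r,\,f=a)}{T(r,\,f)}\in[0,1],
\]
and $a$ is an \textit{AW-Picard value} if $\tilde n_{\AW}(r,\,f=a)$ is bounded.

Let $d_a(z)\ge0$ be the multiplicity of $z$ as an $a$-point of $F$. When $|z|>1/|q|$, both $x$ and $\hat x$ are local coordinates at $z$, and $(\D f)(\hat x)$ is $F(qz)-F(z)$ times an analytic function without zeros. Hence, with finitely many exceptions, the weight of $x(z)$ is
\begin{equation}\label{E:weight}
w_a(z)=\big(d_a(z)-d_a(qz)\big)^+.
\end{equation}

\section{Askey-Wilson type second main theorems}\label{S:results}

From now on $a_1,\dots,a_p$ $(p\ge3)$ are distinct points of $\widehat\C$, and
\[
\tilde n(r)=\sum_{j=1}^p\tilde n_{\AW}(r,\,f=a_j),\qquad \tN(r)=\sum_{j=1}^p\tN_{\AW}(r,\,f=a_j).
\]

\begin{theorem}\label{T:main}
There is a constant $K>1$, depending only on $|q|$, with the following property. Let $f$ be any meromorphic function in $\C$ such that $\D f\not\equiv0$. Then
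\begin{equation}\label{E:main-1}
(p-2)\Big(1-\frac{Kr}{R}\Big)\,T(r,\,f)\le\tN(r)+K\,\tilde n(R)+O(\log r)
\end{equation}
as $r\to\infty$, uniformly for $R\ge Kr$. Moreover, for all large $r$,
\begin{equation}\label{E:main-2}
(p-2)\,T(r,\,f)\le\tN(r\log r)+O(\log r).
\end{equation}
\end{theorem}

The proof is in \S\ref{S:proof1}.

\begin{remark}
For large $r$ we have
\[
\tN(r\log r)-\tN(r)\le\tilde n(r^2)\log\log r\le\big(p\,T(r^3,\,f)+O(1)\big)\frac{\log\log r}{\log r}.
\]
If $\sigma_{\log}<\infty$, this is $O((\log r)^{\sigma_{\log}-1+\varepsilon})$. So \eqref{E:main-2} implies \eqref{E:CF}.
\end{remark}

The next theorem, proved in \S\ref{S:proof2}, has the same radius on both sides. Put
\[
\sigma_q=\frac{1-|q|}{40}.
\]

\begin{theorem}\label{T:same}
Let $f$ be a transcendental meromorphic function such that $\D f\not\equiv0$.
\begin{enumerate}
\item If $\sigma<\sigma_q$, then
\[
(p-2)\,T(r,\,f)\le\tN(r)+O(\log r)
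\]
on a set of lower logarithmic density at least $\big(1-\sqrt{\sigma/\sigma_q}\,\big)^2$.
\item If $\mu<\sigma_q$, then
\begin{equation}\label{E:same}
(p-2-o(1))\,T(r,\,f)\le\tN(r)
\end{equation}
on a set of upper logarithmic density at least $\big(1-\sqrt{\mu/\sigma_q}\,\big)^2$.
\item If $\sigma=\infty$, then \eqref{E:same} holds along a sequence of radii tending to infinity.
\end{enumerate}
\end{theorem}

In particular, for order zero the error is $O(\log r)$ on a set of logarithmic density one. On that set the first error term of \eqref{E:CF} can be deleted.

\section{Estimates in the $z$-plane}\label{S:basic}

Throughout \S\S\ref{S:basic}--\ref{S:proof2} we assume that $\D f\not\equiv0$, and we put $h=\log(1/|q|)$. The letter $C$ denotes constants that may depend on $f$, $q$ and the $a_j$, but not on any radius. We write $\av{u}{t}$ for the mean of $u$ over $|z|=e^t$. For a signed measure $\lambda$ on $\C^*$, let
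\[
\nu_\lambda(t)=\lambda\{1<|z|\le e^t\},\qquad\cN_\lambda(t)=\int_0^t\nu_\lambda(s)\,ds.
\]
Both functions vanish for $t\le0$. We shall also need the kernel
\[
\kappa(y)=\log\frac{1+e^{-|y|}}{1-e^{-|y|}}=2\sum_{k\ \mathrm{odd}}\frac{e^{-k|y|}}{k}.
\]

\begin{lemma}\label{L:PJ}
Let $u$ be a real function on $\C^*$ which near each point $z_0$ is a smooth function plus a multiple of $\log|z-z_0|$. Let $\lambda=(2\pi)^{-1}\nabla^2u$ be its Riesz charge. Then there are constants $c_0,\,c_1$ such that
\begin{equation}\label{E:Jensen}
\av{u}{t}=\cN_\lambda(t)+c_0+c_1t,\qquad t\ge0.
\end{equation}
For $0<t\le L-1$, with $\nu=\nu_{|\lambda|}$ and $C$ depending only on $u$, we have
\begin{align}
\av{\,|u-\av{u}{t}|\,}{t}&\le4\int_{(0,L]}e^{-|t-s|}\,d\nu(s)+4e^{t-L}\av{|u|}{L}+C,\label{E:L1}\\
\operatorname*{osc}_{|z|=e^t}u&\le\int_{(0,L]}\kappa(t-s)\,d\nu(s)+8e^{t-L}\big(\av{|u|}{L}+\nu(L)\big)+C\kappa(t).\label{E:osc}
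\end{align}
\end{lemma}

\begin{proof}
The identity \eqref{E:Jensen} is Jensen's formula for an annulus. Choose a thin annulus in $0<|z|<1$ on which $u$ is smooth. Multiply $u$ by a smooth radial function which is $0$ inside this annulus and $1$ outside it. This changes nothing in $|z|\ge1$ and leaves a fixed finite charge in $|z|\le1$. With $R=e^L$, the Poisson-Jensen formula now gives
\[
u(z)=P(z)+\int_{|\zeta|<R}\log\Big|\frac{R(z-\zeta)}{R^2-\bar\zeta z}\Big|\,d\lambda(\zeta),
\]
where $P$ is the Poisson integral of $u$ over $|z|=R$. On $|z|=e^t$ the Poisson kernel differs from $1$ by at most $2e^t/(R-e^t)\le4e^{t-L}$. Hence $|P-P(0)|\le4e^{t-L}\av{|u|}{L}$ there.

For $|\zeta|=e^s$ and $|z|=e^t$, the integrand is a constant plus $\log|1-\xi_1|-\log|1-\xi_2|$. Here $\xi_1$ is $z/\zeta$ or $\zeta/z$, $\xi_2=\bar\zeta z/R^2$, and
\[
|\xi_1|=e^{-|t-s|},\qquad|\xi_2|\le\min\{|\xi_1|,\,e^{t-L}\}.
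\]
As $\xi$ runs over a circle of radius at most $1$ about the origin, $\log|1-\xi|$ has mean zero and is at most $|\xi|$. So its mean modulus is at most $2|\xi|$. Its oscillation is $\kappa(\log|\xi|)$, which is at most $3|\xi|$ when $|\xi|\le1/e$. Integration against $|\lambda|$ gives \eqref{E:L1} and \eqref{E:osc}. The last term of each comes from $|\zeta|\le1$.
\end{proof}

Let $[a,b]=|a-b|(1+|a|^2)^{-1/2}(1+|b|^2)^{-1/2}$ be the chordal distance, and let $F^\#=|F'|/(1+|F|^2)$. Denote by $A$ the measure with density $(F^\#)^2/\pi$ with respect to area, and put
\[
S=\nu_A,\qquad\cT=\cN_A,\qquad\Delta(t)=\cT(t)-\cT(t-h).
\]
The function $\cT$ is convex, so $\Delta$ is non-decreasing. We write $\nu_j,\,\cN_j$ for the counting functions of the measure with mass $d_{a_j}(z)$ at each $z$, and $\tilde\nu,\,\tcN$ for those of the measure with mass $\sum_jw_{a_j}(z)$.

Put $v_j=\log(1/[F,a_j])\ge0$. By the triangle inequality there is $C_0>0$ such that
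\begin{equation}\label{E:separate}
\min\{v_i,\,v_j\}\le C_0,\qquad i\ne j.
\end{equation}
The Riesz charge of $v_j$ is $A$ minus the divisor of the $a_j$-points. So \eqref{E:Jensen} is the first main theorem,
\begin{equation}\label{E:FMT}
\av{v_j}{t}=\cT(t)-\cN_j(t)+c_{0,j}+c_{1,j}\,t,\qquad t\ge0.
\end{equation}
It follows that
\begin{equation}\label{E:increment}
\av{v_j}{t}-\av{v_j}{t-h}\le\Delta(t)+C,\qquad t\ge h.
\end{equation}
Since $\cT(t)\ge t\,\cT(1)$ for $t\ge1$, it also follows that
\begin{equation}\label{E:crude}
S(t)+\sum_j\nu_j(t)\le C\,\cT(t+1),\qquad t\ge0.
\end{equation}

Our substitute for the logarithmic difference is
\[
X(t)=\Big\langle\max_j\big(v_j(z)-v_j(qz)\big)^+\Big\rangle_t.
\]

\begin{lemma}\label{L:basic}
For $t\ge h+1$ we have
\begin{align}
\sum_j\cN_j(t)&\le\tcN(t)+2\cT(t)+Ct,\label{E:pairs}\\
(p-2)\,\cT(t)&\le\tcN(t)+X(t)-\Delta(t)+Ct.\label{E:basic}
\end{align}
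\end{lemma}

\begin{proof}
Let $u(z)=\log(1/[F(z),F(qz)])\ge0$. Write $F=F_1/F_0$ locally, with $F_0,\,F_1$ analytic and without common zeros. The Riesz charge of $u$ is the sum of $A$ and its pull-back under $z\mapsto qz$, minus the divisor of
\[
F_1(z)F_0(qz)-F_0(z)F_1(qz)\not\equiv0.
\]
At an $a$-point $z$ this determinant vanishes to order at least
\[
\min\{d_a(z),\,d_a(qz)\}=d_a(z)-w_a(z).
\]
The pull-back of $A$ has counting function at most $S(t-h)+C$. Hence \eqref{E:Jensen} gives
\begin{equation}\label{E:diagonal}
0\le\av{u}{t}\le2\cT(t)-\Delta(t)-\sum_j\cN_j(t)+\tcN(t)+Ct,
\end{equation}
which proves \eqref{E:pairs}. The triangle inequality gives $\min\{v_j(z),\,v_j(qz)\}\le u(z)+\log2$. Together with \eqref{E:separate}, this shows that
\[
\sum_jv_j(z)\le\max_jv_j(z)+C\le u(z)+\max_j\big(v_j(z)-v_j(qz)\big)^++C.
\]
Take means, and use \eqref{E:FMT} on the left and \eqref{E:diagonal} on the right. The sums $\sum_j\cN_j(t)$ cancel, and \eqref{E:basic} remains.
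\end{proof}

Circles in the $z$-plane correspond to ellipses in the $x$-plane, and for fast growth the return to circles needs some care. Put
\[
H=\{t\ge1:\ \cT(t+2)\le e^t\,\cT(t)\}.
\]

\begin{lemma}\label{L:transfer}
As $r\to\infty$,
\begin{gather}
\cT(\log r)-O(\log r)\le T(r,\,f)\le\cT(\log3r)+O(\log r),\label{E:tr-1}\\
\tilde\nu(\log r)\le\tilde n(r)+O(1),\qquad\tcN(\log r)\le\tN(r)+O(\log r).\label{E:tr-2}
\end{gather}
If $f$ is transcendental and $t=\log2r\to\infty$ in $H$, then the differences
\[
T(r,\,f)-\cT(t),\qquad N(r,\,f=a_j)-\cN_j(t),\qquad\tN(r)-\tcN(t)
\]
are $o(\cT(t))$. If $\sigma<2$, they are $O(\log r)$.
\end{lemma}

\begin{proof}
We use the Ahlfors-Shimizu form of the characteristic, and \eqref{E:weight}. Up to $O(\log r)$, each of $T(r,\,f)$, $N(r,\,f=a_j)$, $\tN(r)$ equals $\int_{|z|\ge2}\log^+(r/|x(z)|)\,d\lambda$, where $\lambda$ is the measure defining $\cT$, $\cN_j$, $\tcN$ respectively. Likewise $\cN_\lambda(\log r)=\int_{|z|\ge2}\log^+(r/|z|)\,d\lambda+O(\log r)$. Since $|z|/3\le|x|<|z|$ for $|z|\ge2$, we obtain \eqref{E:tr-1} and \eqref{E:tr-2}.

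Next, $2x/z=1+z^{-2}$. So for $|z|\ge2$ the functions $\log^+(r/|x|)$ and $\log^+(2r/|z|)$ differ by at most $2|z|^{-2}$, and both vanish for $|z|\ge3r$. By partial integration and \eqref{E:crude}, each of the three differences has modulus at most
\[
2\int_{(0,t+1]}e^{-2s}\,d\nu_\lambda(s)+Ct\le Ce^{-2t}\,\cT(t+2)+C\int_0^{t-1}e^{-2s}\,\cT(s+1)\,ds+Ct.
\]
This is $O(t)$ if $\sigma<2$. For any transcendental $f$, the first term on the right is at most $Ce^{-t}\cT(t)$ on $H$. The second is $o(\cT(t))$ by dominated convergence, and the third is $o(\cT(t))$ by \eqref{E:tr-1}.
\end{proof}

By \eqref{E:tr-1}, the upper and lower limits of $t^{-1}\log\cT(t)$ are $\sigma$ and $\mu$.

\section{Local area estimates and proof of Theorem \ref{T:main}}\label{S:proof1}

The point of the next lemma is that the truncated count $\tilde\nu$ controls both the spherical area and the untruncated count in an annulus of fixed modulus.

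\begin{lemma}\label{L:local}
Let $W=pS+\sum_j\nu_j$ and $K_1=22\lceil5/h\rceil$. Then
\[
W(s+1)-W(s)\le K_1\,\tilde\nu(s+3)+C\qquad\text{for all real }s.
\]
\end{lemma}

\begin{proof}
We may assume that $s\ge2$. Summing $w_a(z)\ge d_a(z)-d_a(qz)$ over $1<|z|\le e^t$ gives $\sum_j(\nu_j(t)-\nu_j(t-h))\le\tilde\nu(t)+C$ for all real $t$. Therefore
\begin{equation}\label{E:chain}
\sum_j\big(\nu_j(s+3)-\nu_j(s-2)\big)\le\lceil5/h\rceil\,\tilde\nu(s+3)+C.
\end{equation}

We recall a standard consequence of the theory of Ahlfors. Let $g$ be non-constant and meromorphic in $|w|\le2$, and let $m$ be the total number of its $a_j$-points in $|w|<2$. Let $\pi S_g(\rho)$ be the integral of $(g^\#)^2$ over $|w|<\rho$, and let $L_g(\rho)$ be the integral of $g^\#$ over $|w|=\rho$. The second fundamental theorem of Ahlfors (\cite{Ahlfors}, \cite[Chapter 5]{Hayman}) gives
\[
y(\rho):=(p-2)S_g(\rho)-m\le c\,L_g(\rho),\qquad0<\rho<2,
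\]
where $c$ depends only on the $a_j$. By the Cauchy-Schwarz inequality, $L_g^2\le2\pi^2\rho S_g'$. If $y(1)>0$, then $y^2\le4\pi^2c^2y'$ on $[1,2)$, and integration gives $y(1)\le4\pi^2c^2$. In all cases, then, $(p-2)S_g(1)\le m+4\pi^2c^2$.

Apply this to $g(w)=F(e^{w+w_k})$, where $w_k=s+\frac12+i(k+\frac12)$ and $k=0,\dots,6$. The discs of radius $1$ about the $w_k$ cover $[s,s+1]\times[0,2\pi]$. The exponential maps each concentric disc of radius $2$ injectively into $e^{s-2}<|z|<e^{s+3}$. Since $p\le3(p-2)$, we get
\[
p\,\big(S(s+1)-S(s)\big)\le21\sum_j\big(\nu_j(s+3)-\nu_j(s-2)\big)+C.
\]
The lemma now follows from \eqref{E:chain}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T:main}}
Let $t\ge h+1$ and $L=t+y$ with $y\ge1$. By Lemma \ref{L:local},
\[
W(s+1)-W(s)\le Q:=K_1\tilde\nu(L+3)+C,\qquad s\le L.
\]
Splitting into unit intervals, we find that $\int_{(0,L]}e^{-|\tau-s|}\,dW(s)\le4Q$ for every $\tau$. By \eqref{E:increment},
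\[
X(t)-\Delta(t)\le\sum_j\ \sum_{\tau\in\{t,\,t-h\}}\av{\,|v_j-\av{v_j}{\tau}|\,}{\tau}+C.
\]
Apply \eqref{E:L1} to each $v_j$. We have $\av{v_j}{L}\le\cT(L)+CL$ by \eqref{E:FMT}, and $Le^{-y}\le t$. Hence
\begin{equation}\label{E:X-1}
X(t)-\Delta(t)\le32Q+8pe^{-y}\,\cT(L)+Ct.
\end{equation}
Now $\cT(L)\le\cT(t)+yS(t+y)$ and $yS(t-y)\le\cT(t)$. Therefore
\[
p\,\cT(L)\le2p\,\cT(t)+yp\,\big(S(t+y)-S(t-y)\big)\le2p\,\cT(t)+3y^2Q.
\]
We insert this in \eqref{E:X-1} and use $y^2e^{-y}\le1$ and $p\le3(p-2)$. Then \eqref{E:basic} becomes
\begin{equation}\label{E:z-main}
(p-2)(1-48e^{t-L})\,\cT(t)\le\tcN(t)+56K_1\,\tilde\nu(L+3)+Ct.
\end{equation}

Let $K=\max\{144e^3,\ 56K_1+2\}$. Given $R\ge Kr$, take $t=\log3r$ and $L=\log R-3$. Then $L\ge t+1$ and $48e^{t-L}\le Kr/R$. Since $\tN(3r)\le\tN(r)+2\tilde n(R)$, the inequality \eqref{E:main-1} follows from \eqref{E:z-main}, \eqref{E:tr-1} and \eqref{E:tr-2}.

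To deduce \eqref{E:main-2}, take $R=e^{-2K}r\log r$ and $\varepsilon=Kr/R=Ke^{2K}/\log r$. For large $r$ we have $\varepsilon\le\frac12$, so \eqref{E:main-1} gives
\[
(p-2)\,T(r,\,f)\le\tN(r)+2\varepsilon\tN(r)+2K\tilde n(R)+O(\log r).
\]
As $\tN(r)\le\tilde n(r)\log r+O(1)$ and $R/r\to\infty$, for large $r$ we have
\[
2\varepsilon\tN(r)\le\tilde n(r)\log(R/r)+O(1)\le\tN(R)-\tN(r)+O(1).
\]
Also $2K\tilde n(R)\le\tN(e^{2K}R)-\tN(R)$. These three inequalities give \eqref{E:main-2}.\qed

\section{The spherical derivative and proof of Theorem \ref{T:same}}\label{S:proof2}

In this section $f$ is transcendental, so that $\Delta(t)\to\infty$. Put
\[
V(z)=-\log\big(|z|F^\#(z)\big),\qquad\omega(t)=\operatorname*{osc}_{|z|=e^t}V\in[0,\infty].
\]

\begin{lemma}\label{L:X}
For all $t\ge h+1$ outside a set of finite measure,
\[
X(t)\le\max\{\Delta(t),\ \omega(t)+\omega(t-h)\}+C\big(t+\log^+\cT(t)\big).
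\]
\end{lemma}

\begin{proof}
Let $v=\max_jv_j$ and $\ell=(v-V)^+$. Then
\[
\ell\le\sum_j\log^+\Big|\frac{zF'}{F-b_j}\Big|+C,
\]
where $b_j=a_j$ if $a_j$ is finite and $b_j=0$ otherwise. In $|z|>1$ we have the classical factorisation $F-b_j=z^k\Phi e^{g}$, with $\Phi$ meromorphic in $\C$ and $g$ analytic in $1<|z|\le\infty$. By \eqref{E:FMT} for the value $\infty$, we have $T(e^t,\,\Phi)\le\cT(t)+O(t)$. The lemma on the logarithmic derivative, applied to $\Phi$, shows that $\av{\ell}{t}\le C(t+\log^+\cT(t))$ outside a set of finite measure. So it suffices to prove that
\begin{equation}\label{E:X-2}
X(t)\le\max\{\Delta(t),\ \omega+\omega'\}+\av{\ell}{t}+\av{\ell}{t-h}+C,
\end{equation}
where $\omega=\omega(t)$ and $\omega'=\omega(t-h)$ may be assumed finite.

Let $M=\max_i\min_{|z|=e^t}v_i$, and let $j$ be an index at which the maximum is attained. We claim that
\begin{equation}\label{E:band}
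M\le v_j\le v\le M+\omega+\ell+\log2\pi\qquad\text{on }|z|=e^t.
\end{equation}
Only the last inequality needs proof. Let $\eta$ be the maximum of $|z|F^\#$ on the circle. The image of the circle has chordal diameter at most $\pi\eta$. For each $i$ it contains a point at distance at least $e^{-M}$ from $a_i$. So if $e^{-M}\ge2\pi\eta$, then $v\le M+\log2$. Otherwise $\min V=-\log\eta<M+\log2\pi$, and $v\le V+\ell\le\min V+\omega+\ell$. This proves \eqref{E:band}.

Define $M'$ and $j'$ in the same way on $|z|=e^{t-h}$, where the analogue of \eqref{E:band} holds. If $M\le C_0$, then $X(t)\le\av{v}{t}\le\omega+\av{\ell}{t}+C$, and we are done. Let $M>C_0$. Then $v_i\le C_0$ on $|z|=e^t$ for $i\ne j$, by \eqref{E:separate}, and so
\[
X(t)\le\av{(v_j(z)-v_j(qz))^+}{t}+C_0.
\]
There are two cases.

\begin{description}
\item[Case A] Either $M\ge M'+\omega'$, or $M'>C_0$ and $j'\ne j$. By \eqref{E:band} in the first event and \eqref{E:separate} in the second, $v_j(qz)\le v_j(z)+\ell(qz)+C$ on $|z|=e^t$. Hence
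\[
\big(v_j(z)-v_j(qz)\big)^+\le v_j(z)-v_j(qz)+\ell(qz)+C,
\]
and \eqref{E:increment} gives $X(t)\le\Delta(t)+\av{\ell}{t-h}+C$.

\item[Case B] $M<M'+\omega'$, and either $M'\le C_0$ or $j'=j$. Then $v_j(qz)\ge M'-C_0$, while $v_j(z)\le M'+\omega'+\omega+\ell(z)+C$ by \eqref{E:band}. Hence $X(t)\le\omega+\omega'+\av{\ell}{t}+C$.
\end{description}
This proves \eqref{E:X-2}.
\end{proof}

Thus the term $-\Delta(t)$ in \eqref{E:basic} absorbs $X(t)$, up to logarithmic terms, on the set
\[
G=\{t\ge h:\ \omega(t)+\omega(t-h)\le\Delta(t)\}.
\]
This set does not depend on $p$ or on the $a_j$. We show that it is large.

\begin{lemma}\label{L:density}
Let $0<\alpha<\sigma_q$. If $\mu<\alpha$, then $G\cap H$ has upper linear density at least $(1-\alpha/\sigma_q)(1-\mu/\alpha)$. If $\sigma<\alpha$, then its lower linear density is at least $(1-\alpha/\sigma_q)(1-\sigma/\alpha)$.
\end{lemma}

\begin{proof}
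Constants may now depend on $\alpha$, and $|E|$ denotes the Lebesgue measure of $E$. We let $L\to\infty$ through the values for which
\[
S'(L)\le B:=\cT(L+3).
\]
Every interval $[k,k+1]$ contains such a value, because $\int_k^{k+1}S'\le S(k+1)\le\cT(k+2)$.

\textit{Step 1: a bound for $\omega$.} The Riesz charge of $V$ is $2A$ minus the ramification divisor of $F$. Let $\nu_*,\,\cN_*$ be the counting functions of this divisor, and put $\nu=2S+\nu_*$. Since $S'(t)=2\av{(|z|F^\#)^2}{t}$, we have
\[
\av{(-V)^+}{t}\le\av{|z|F^\#}{t}\le\sqrt{S'(t)}.
\]
So \eqref{E:Jensen} gives
\begin{equation}\label{E:ramification}
U(t):=\cN_*(t)-2\cT(t)-c_1t=c_0-\av{V}{t}\le C+\sqrt{S'(t)}.
\end{equation}
Using this at a point of $[L+1,L+2]$ where $S'\le S(L+2)\le B$, we find that $\nu(L)\le CB$. Also $\av{|V|}{L}=\av{V}{L}+2\av{(-V)^+}{L}\le CB$. Hence \eqref{E:osc} gives
\begin{equation}\label{E:omega}
\omega(t)\le\int_{(0,L]}\kappa(t-s)\,d\nu(s)+CBe^{t-L}+C\kappa(t),\qquad0<t\le L-1.
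\end{equation}

\textit{Step 2: a weight.} We use a rising sun construction. For $0\le t\le L$ define $\phi(t)$ by
\[
\frac1{\phi(t)}=\max\Big\{Be^{-\alpha(L-t)},\ \max_{t\le s\le L}\Delta(s)e^{-\alpha(s-t)}\Big\}.
\]
The function $\phi(t)e^{\alpha t}$ is non-decreasing, and $\phi$ is non-increasing because $\Delta$ is non-decreasing. So $\phi$ is Lipschitz, and
\[
0\le-\phi'\le\alpha\phi,\qquad\phi\Delta\le1,\qquad\phi(t)\le e^{\alpha(L-t)}/B,\qquad\phi(0)\le C,\qquad\phi(L)=1/B.
\]
In particular $\int_0^L\phi\,dt=o(L)$, since $\Delta(t)\to\infty$. Where $\phi\Delta<1$, the function $\phi(t)e^{\alpha t}$ is locally constant, so $-(\log\phi)'=\alpha$. The set of such $t$ therefore has measure at most $\alpha^{-1}\log B+C$. Put
\[
I=\int_0^L\phi\Delta\,dt,\qquad J=\int_0^L\phi S\,dt.
\]
We have shown that
\begin{equation}\label{E:I}
L-\alpha^{-1}\log B-C\le I\le L.
\end{equation}
Next, $\Delta(t)=\int_{t-h}^tS(s)\,ds$, and for $0\le s\le L-h$ we have
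\[
\int_s^{s+h}\phi\,dt\ge\frac{1-|q|^\alpha}{\alpha}\,\phi(s)\ge(1-|q|)\,\phi(s).
\]
Since $\phi S\le C$ on $[L-h,L]$, Fubini's theorem gives
\begin{equation}\label{E:J}
(1-|q|)\,J\le I+C.
\end{equation}

\textit{Step 3: the weighted mass of $\nu$.} For $g=S$ and for $g=\nu$ we have $g(0)=0$ and $g(L)\le CB$. So partial integration gives
\begin{equation}\label{E:parts}
\int_{(0,L]}\phi\,dg\le\alpha\int_0^L\phi g\,dt+C.
\end{equation}
With $g=S$ this shows that $\int_0^L\phi S'\,dt=O(L)$. Hence $\int_0^L\phi\sqrt{S'}\,dt=o(L)$, by the Cauchy-Schwarz inequality. Since $U(0)=0$, it follows from \eqref{E:ramification} that
\[
\int_0^L\phi\,(\nu_*-2S-c_1)\,dt=\phi(L)U(L)+\int_0^L(-\phi')\,U\,dt\le o(L).
\]
Thus $\int_0^L\phi\nu\,dt\le4J+o(L)$, and \eqref{E:parts} gives
\begin{equation}\label{E:mass}
\int_{(0,L]}\phi\,d\nu\le4\alpha J+o(L).
\end{equation}

\textit{Step 4: averaging.} We have $\phi(t)\le\phi(s)\max\{1,\,e^{\alpha(s-t)}\}$ on $[0,L]$. As $\alpha<1/40$,
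\[
\int_0^\infty\kappa(y)(1+e^{\alpha y})\,dy=2\sum_{k\ \mathrm{odd}}\Big(\frac1{k^2}+\frac1{k(k-\alpha)}\Big)\le\frac{\pi^2}4\Big(1+\frac{40}{39}\Big)<5.
\]
Hence $\int_0^L\phi(t)\kappa(t-s)\,dt\le5\phi(s)$. The last two terms of \eqref{E:omega} have bounded integrals against $\phi$. Using $\phi(t)\le\phi(t-h)$, and then \eqref{E:omega}, \eqref{E:mass} and \eqref{E:J}, we obtain
\[
\begin{split}
\int_h^{L-1}\phi(t)\big(\omega(t)+\omega(t-h)\big)\,dt&\le2\int_0^{L-1}\phi\,\omega\,dt\\
&\le40\alpha J+o(L)\le\frac{\alpha}{\sigma_q}\,I+o(L).
\end{split}
\]
For $t\ge h$ outside $G$ we have $\Delta(t)<\omega(t)+\omega(t-h)$, and everywhere $\phi\Delta\le1$. So $I\le|G\cap[0,L]|+(\alpha/\sigma_q)I+o(L)$. By \eqref{E:I},
\begin{equation}\label{E:G}
|G\cap[0,L]|\ge\Big(1-\frac\alpha{\sigma_q}\Big)\Big(L-\frac{\log B}{\alpha}\Big)-o(L).
\end{equation}

Finally, let $Z=[1,L]\setminus H$. Then
\[
\tfrac12|Z|^2\le\int_Zt\,dt\le\int_1^L\log\frac{\cT(t+2)}{\cT(t)}\,dt\le2\log B+C,
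\]
so $|Z|=o(L)$ whenever $\log B=O(L)$. The permitted values of $L$ meet every unit interval, so along them $L^{-1}\log B$ has lower limit $\mu$ and upper limit $\sigma$. Both assertions now follow from \eqref{E:G}.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{T:same}}
By \eqref{E:basic} and Lemma \ref{L:X},
\[
(p-2)\,\cT(t)\le\tcN(t)+C\big(t+\log^+\cT(t)\big)
\]
for $t\in G\cap H$ outside a set of finite measure. With $t=\log2r$, Lemma \ref{L:transfer} turns this into the inequalities of (1) and (2). Linear density in $t$ is logarithmic density in $r$. The stated densities come from Lemma \ref{L:density} with $\alpha=\sqrt{\sigma\sigma_q}$ in (1) and $\alpha=\sqrt{\mu\sigma_q}$ in (2). If this number is zero, we let $\alpha\to0$ instead.

For (3), put $\theta=|q|^{1/2}$. For large $|z|$ we have $|x(qz)|<\theta|x(z)|$. So \eqref{E:weight} gives
\[
\tilde n_{\AW}(r,\,f=a)\ge n(r,\,f=a)-n(\theta r,\,f=a)-O(1).
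\]
We integrate, and apply Nevanlinna's first and second main theorems. This yields
\begin{equation}\label{E:fast}
\tN(r)\ge(p-2-o(1))\,T(r,\,f)-p\,T(\theta r,\,f)
\end{equation}
outside a set $E$ of finite measure, which may be taken to be bounded if $\sigma<\infty$. Suppose that $T(r,\,f)\le CT(\theta r,\,f)$ for all large $r\notin E$. For large $r$ the interval $[r,\,\theta^{-1/2}r]$ is not contained in $E$. Hence $T(r,\,f)\le CT(\theta^{1/2}r,\,f)$ for all large $r$, and so $\sigma<\infty$. If $\sigma=\infty$, there is therefore a sequence outside $E$ along which $T(\theta r,\,f)=o(T(r,\,f))$, and \eqref{E:fast} gives \eqref{E:same}.\qed

\section{Askey-Wilson type defect relations and Picard theorem}\label{S:defect}

For finite logarithmic order, the two theorems of this section are contained in \cite[\S8]{CF}.

\begin{theorem}\label{T:defect}
Let $f$ be a transcendental meromorphic function such that $\D f\not\equiv0$. If $\mu<\sigma_q$ or $\sigma=\infty$, then
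\[
\sum_{a\in\widehat\C}\Theta_{\AW}(a)\le2.
\]
In every case the sum is at most $4$. In particular, $\Theta_{\AW}(a)>0$ for at most countably many $a$.
\end{theorem}

\begin{proof}
We have $\sum_j\Theta_{\AW}(a_j)\le p-\limsup\tN(r)/T(r,\,f)$. So the first assertion follows from Theorem \ref{T:same}. For the second we may assume that $\sigma<\infty$, and then $H$ is unbounded. Let $r\to\infty$ with $\log2r\in H$. Nevanlinna's second main theorem, \eqref{E:pairs} and Lemma \ref{L:transfer} give
\[
(p-2)\,T(r,\,f)\le\sum_jN(r,\,f=a_j)+O(\log r)\le\tN(r)+(2+o(1))\,T(r,\,f).
\]
Hence $\limsup\tN(r)/T(r,\,f)\ge p-4$.
\end{proof}

The constant $2$ is attained in both cases. It is attained at order zero by the generating function of the continuous $q$-ultraspherical polynomials \cite[\S1]{CF}, and at infinite order by $\exp(e^x)$.

\begin{theorem}\label{T:Picard}
There is $c_q>0$, depending only on $|q|$, such that every transcendental meromorphic function with $\D f\not\equiv0$ satisfies
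\[
\Theta_{\AW}(a_1)+\Theta_{\AW}(a_2)+\Theta_{\AW}(a_3)\le3-c_q
\]
for any three distinct values. In particular, a meromorphic function with three AW-Picard values is rational or belongs to $\ker\D$.
\end{theorem}

\begin{proof}
Take $p=3$ and write the sum as $3-\varepsilon$, so that $\tN(r)\le(\varepsilon+o(1))T(r,\,f)$. We may assume that $\varepsilon\le\frac12$. Then $\sigma<\infty$ by Theorem \ref{T:defect}, and \eqref{E:fast} gives $T(r,\,f)\le7\,T(\theta r,\,f)$ for all large $r$. Choose an integer $k$ with $\theta^{-k}\ge2Ke^K$. By \eqref{E:main-1} with $R=2Kr$,
\[
\tfrac12T(r,\,f)\le\tN(2Ke^Kr)+O(\log r)\le(7^k\varepsilon+o(1))\,T(r,\,f).
\]
So we can take $c_q=7^{-k}/2$. The last assertion follows because an AW-Picard value of a transcendental function has $\Theta_{\AW}=1$.
\end{proof}

\section{Two examples}\label{S:examples}

The first example shows that Theorem \ref{T:same} covers functions for which the logarithmic difference lemma fails.

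\begin{example}\label{X:product}
Let $0<q<1$, $0<\sigma<\frac12$ and $f(x)=\prod_{k\ge1}(1+xk^{-1/\sigma})$. It is classical that $T(r,\,f)\sim r^\sigma/\sigma$ and
\[
\log|f(re^{i\vartheta})|\sim\frac{\pi\cos\sigma\vartheta}{\sin\pi\sigma}\,r^\sigma,
\]
locally uniformly for $|\vartheta|<\pi$. In this range the term $F(q^{-1/2}z)$ dominates the numerator of $\D f$, so $\log|\D f|\sim q^{-\sigma/2}\log|f|$. Hence
\[
m(r,\,\D f/f)\ge\big(q^{-\sigma/2}-1-o(1)\big)\,T(r,\,f).
\]
\end{example}

Apart from the change of variable, our proofs use only that $F$ is meromorphic in $\C^*$ and that $F(qz)\not\equiv F(z)$. If we take $x=z$ instead, then Lemma \ref{L:transfer} is trivial with $t=\log r$, and \eqref{E:weight} is the weight used in \cite{CDW} for the Jackson operator $(f(qz)-f(z))/(qz-z)$. So Theorems \ref{T:main}, \ref{T:same}, \ref{T:defect} and \ref{T:Picard} hold for that operator too. The second example is in this setting.

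\begin{example}\label{X:exp}
Let $F(z)=e^z$ and $q=-(k-1)/k$, where $k\ge2$ is an integer. Then $F(z)=F(qz)$ exactly when $z=2\pi imk/(2k-1)$ with $m\in\mathbb{Z}$. If $a^{2k-1}=1$, these points include one in every $k$ consecutive $a$-points, so $a$ has deficiency $1/k$. The values $0$ and $\infty$ are omitted. The deficiencies therefore have sum
\[
2+\frac{2k-1}{k}=4-\frac1k.
\]
Thus for the Jackson operator some enlargement of the radius in \eqref{E:main-2} is necessary, and $4$ is the best constant in the defect relation that is valid for all $q$.
\end{example}

\section{Concluding remarks}

The truncated second main theorem for $\D$ needs no growth hypothesis, provided the counting functions are taken at a slightly larger radius. We have not decided whether $\sum_a\Theta_{\AW}(a)\le2$ when $\sigma_q\le\mu\le\sigma<\infty$, and we make no claim that $\sigma_q$ or the factor $\log r$ is best possible. Example \ref{X:exp} is not a counterexample for $\D$, because $e^z$ is not invariant under $z\mapsto1/z$. It does show that a proof of the bound $2$ for all orders and all $q$ would have to use this symmetry, which our arguments do not.

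\end{document}
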